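\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\begin{center}
{\large\bf The highest critical temperature of a $\nu$-component\\
superconductor beyond mean field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract.}\ Dirac supersymmetry and a mean-field Ansatz led Moreno {\it et al.}\ to propose that $\nu$ fermion components multiply the highest attainable critical temperature by $\nu$. We prove a law of this form for the full many-body Hamiltonian. For attractive pair couplings of size at most $V$, and over all time-reversal invariant band structures, $\nu V/4\le T_c^{max}\le(\nu V/4)(1+12/\sqrt\nu)$. Here $V/4$ is the largest BCS critical temperature of a single component. We also bound the exact $T_c$ of a given band structure by its BCS value, up to an explicit correction that vanishes for large $\nu$. The bounds exclude pair condensation in every channel, conventional or exotic. A nearest-neighbour model in three dimensions attains the law asymptotically.

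\vspace{0.6cm}
\noindent
That several bands can cooperate in raising $T_c$ has been known since the work of Suhl, Matthias and Walker~\cite{smw}. Moreno {\it et al.}~\cite{moreno} observed that the Bogoliubov--Valatin Hamiltonian of a $\nu$-component system has the Dirac supersymmetric form
\begin{equation}\label{susy}
 \mathcal H=Q+Q^\dagger+\Lambda,\qquad
 Q^2=\{Q,\Lambda\}=\{Q^\dagger,\Lambda\}=0,
\end{equation}
and proposed the limit $T_c^{max}=\nu T_c^{BCS}$. Their argument drops the interaction between quasiparticles and uses an Ansatz for $\nu=2$. The general case is left as a conjecture.

Henheik, Langmann and Lauritsen~\cite{hll} have since proved that interband coupling never lowers $T_c$, again within mean-field theory. That theory is known to be exact for interactions of infinite range~\cite{reduced}. For short-range interactions, the convergent expansions of Ref.~\cite{expansions} require a coupling small compared with a decay norm of the free propagator. Stiffness bounds concern two dimensions, and several heuristic bounds can be exceeded~\cite{stiffness}. For flat bands, a $T_c$ linear in the attraction is predicted by mean-field theory and has been studied numerically~\cite{flat}. The recent Lee--Yang theorem for fermions~\cite{leeyang} excludes transitions in a nonzero pairing field, but does not locate $T_c$. In classical ferromagnets the mean-field temperature is a true upper bound~\cite{classical}. We know of no fermionic counterpart that holds for arbitrary hopping and has the right constant.

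In this letter we give such a bound, asymptotically in $\nu$, and use it to determine $T_c^{max}$. No part of the interaction is neglected. The structure (\ref{susy}) enters through the determinants of the perturbation series, where it yields a correlation inequality valid at every coupling. We combine this inequality with a mean-square estimate of the propagator, which needs no spatial decay.

Consider $n$ orbitals $x$, each with two spin states. Put $b_x=c_{x\downarrow}c_{x\uparrow}$ and
\begin{equation}\label{model}
 H=H_0+H_{int}=\sum_{x\sigma,y\sigma'}h_{x\sigma,y\sigma'}\,
 c^\dagger_{x\sigma}c_{y\sigma'}-\sum_{x,y}J_{xy}\,b_x^\dagger b_y .
\end{equation}
The matrix $h$ includes the chemical potential and is only required to be Hermitean and time-reversal invariant. It may contain hopping of any size and range, disorder, hybridization and spin-orbit coupling. The couplings obey
\begin{equation}\label{class}
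 0\le J_{xy}=J_{yx}\le V,\qquad \sum_yJ_{xy}\le J\equiv\nu V,\qquad \nu\ge1 .
\end{equation}
For a $\nu$-component system one writes $x=(R,a)$, with $a=1,\dots,\nu$ labelling layers, valleys or transverse states. One then takes $J_{xy}=V_{ab}w_{RR'}$, with $0\le V_{ab}\le V$, $w_{RR'}\ge0$ and $\sum_{R'}w_{RR'}\le1$. The label $R$ may be a site or a momentum, so both the attractive Hubbard model and the reduced BCS model are included.

We use Yang's criterion for superconductivity~\cite{yang}. For an antisymmetric $2n\times2n$ matrix $\Phi$ with $\tr\Phi^\dagger\Phi=2$, let $b_\Phi=\frac12\sum_{\alpha,\alpha'}\bar\Phi_{\alpha\alpha'}c_{\alpha'}c_\alpha$, where $\alpha=(x,\sigma)$. Define
\[
 \lambda=\max_\Phi\,\langle b_\Phi^\dagger b_\Phi\rangle
\]
in the Gibbs state at temperature $T=1/\beta$. The maximum runs over pairs of any spin, orbital symmetry and momentum. For a sequence of systems with $n\to\infty$, $T_c$ is the supremum of the temperatures at which $\limsup\lambda/n>0$. The supremum of $T_c$ over all sequences obeying (\ref{class}) is $T_c^{max}$. Finally, set
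\begin{equation}\label{theta}
 K=\beta J,\qquad L(E)=\frac{\tanh(\beta E/2)}{2E},\qquad
 \ell_x=L(h)_{x\uparrow,x\uparrow},\qquad
 \theta=\max_y\sum_xJ_{xy}\ell_x .
\end{equation}
When all orbitals are equivalent, $\theta=1$ is the BCS equation for the critical temperature. Since $L\le\beta/4$, its solution for one component is at most $V/4$, with equality for a flat band. We shall prove three statements.

\begin{enumerate}
\item[(I)] If $T\ge J/4+3\sqrt{JV}$, then $\lambda\le2T/\sqrt{JV}$ for every $h$ and $n$.

\item[(II)] If $\theta\le1-\delta$ with $\delta>0$, and $J/V\ge4K^2(1+K)^3/\delta^4$, then $\lambda\le2(1+K)/\delta$.

\item[(III)] For $J_{xy}=J/n$ and any $h$, the condition $\theta\ge1+\delta$ with $\delta>0$ implies $\lambda\ge24\delta^2n/K^3$. Moreover, there is a nearest-neighbour model on the cubic lattice with $T_c=\nu V/4+O(\sqrt\nu\,V)$.
\end{enumerate}

\noindent
Statement (I), together with (III) at $h=0$, gives our main result,
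\begin{equation}\label{main}
 \frac{\nu V}{4}\ \le\ T_c^{max}\ \le\ \frac{\nu V}{4}\Big(1+\frac{12}{\sqrt\nu}\Big).
\end{equation}

Let us first set up the perturbation series. Its determinantal form is familiar from Monte Carlo work~\cite{qmc}, and its quaternionic structure is used in Ref.~\cite{kramers}. Time-reversal invariance means that each $2\times2$ spin block of $h$, and of any real function of $h$, is a quaternion. A vector $\phi$ with $n$ quaternion entries is a Kramers pair of complex vectors, and $|\phi|$ is the norm of either member. Scalars multiply vectors on the right. For a square quaternion matrix, $\det$ denotes the determinant of the underlying complex matrix. It is nonnegative, is unchanged by permutations of quaternion rows or columns, and equals $|u|^2$ for a single quaternion $u$.

A {\it point} $p=(\phi_p,\tau_p)$ consists of a unit vector and an imaginary time in $[0,\beta)$. The operator $b(p)$ annihilates the corresponding Kramers pair. We write $(x,\tau)$ when $\phi$ is a basis vector, and $\int dp$ for $\sum_x\int_0^\beta d\tau$. Let $\gamma(E,t)=e^{-tE}/(1+e^{-\beta E})$ for $0<t\le\beta$, continued antiperiodically. The free propagator is $G(p,q)=\phi_p^\dagger G_q(\tau_p)$, where
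\[
 G_q(\tau)=\gamma(h,\tau-\tau_q)\,\phi_q .
\]
At equal times this convention is normal ordering. The Fourier coefficients of $\gamma$ are $(E-i\omega)^{-1}$, with $\omega$ an odd multiple of $\pi T$. We shall use the bounds
\begin{equation}\label{free}
 |\gamma|\le1,\qquad \int_0^\beta\gamma(E,t)^2dt=L(E)\le\frac\beta4,\qquad
 \|G\|_{L^2\to L^2}\le\frac\beta\pi .
\end{equation}
By Wick's theorem, the free time-ordered average of $\prod_ib(p_i)b^\dagger(q_i)$ is $\det[G(p_i,q_j)]$. By H\"older's inequality for traces this is at most $1$, so the series below converge absolutely for finite $n$.

A vertex $e=(x,y,\tau)$ carries the points $q_e=(x,\tau)$ and $p_e=(y,\tau)$, and the measure $\int de=\sum_{x,y}J_{xy}\int_0^\beta d\tau$. For a symmetric function $F$ of a list $\E=(e_1,\dots,e_m)$ of vertices, put
\[
 \M[F]=\frac{Z_0}{Z}\sum_{m\ge0}\frac1{m!}\int de_1\cdots de_m\,F(\E),
\]
where $Z$ and $Z_0$ are the partition functions of $H$ and $H_0$. Singling out one vertex gives
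\begin{equation}\label{insert}
 \M\Big[\sum_iF(e_i;\E\setminus e_i)\Big]=\int de\,\M[F(e;\E)] .
\end{equation}
Let $D=\det[G(p_{e_i},q_{e_j})]$. Let $D(p;q)$ and $D(p,p';q,q')$ be the same determinant with the indicated rows and columns added. The Dyson series then states that $\M[D]=1$, and that the exact two- and four-point pair correlations are
\[
 \Gamma(p,q)=\M[D(p;q)]\in[0,1],\qquad
 \Gamma_4(p,p';q,q')=\M[D(p,p';q,q')] .
\]
We also allow the first row to be labelled by a {\it probe} $f$, with entries $f(G_q)$. A probe is a functional $f(\psi)=\phi^\dagger\psi(\tau)$, or $f(\psi)=\int\phi(\tau)^\dagger\psi(\tau)\,d\tau$ with $\phi(\tau)$ bounded. Its norm $\|f\|$ is $|\phi|$, or $\int|\phi(\tau)|\,d\tau$, respectively.

These determinants can be written as squares. Fix a source point $v=q_0$, put $q_i=q_{e_i}$, and let $M$ be the $m\times(m+1)$ matrix $[G(p_{e_i},q_j)]$. Complete a unit null vector $\hat a$ of $M$ to a unitary quaternion matrix $U$, so that $MU=(0,M')$. Setting $a=\hat a\sqrt{\det M'}$, we find $\det\binom uM=|ua|^2$ for every row $u$. The vector $a$ is unique up to a unit quaternion, which drops out of all formulas. Hence
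\begin{equation}\label{square}
 D(f;v)=|f(\psi)|^2,\qquad \psi=\sum_{i=0}^mG_{q_i}a_i .
\end{equation}
Taking coordinate rows for $u$ shows that $|a_0|^2=D$. It also shows that, for $i\ge1$, $|a_i|^2$ equals $D(p_{e_i};v)$ evaluated on the list $\E\setminus e_i$. By the triangle inequality, any of our determinants with a probe row is at most $\|f\|^2$, and
\begin{equation}\label{apriori}
 \Gamma(f,v)\le\|f\|^2 .
\end{equation}

We now turn to the consequence of Dirac supersymmetry, which is the inequality
\begin{equation}\label{four}
 \sqrt{\Gamma_4(f,p;v,q)}\le\sqrt{\Gamma(f,v)\,\Gamma(p,q)}+\sqrt{\Gamma(f,q)\,\Gamma(p,v)} .
\end{equation}
It plays the part that Lebowitz's inequality plays for ferromagnets. Call a polynomial {\it stable} if it has no zero at which all variables have positive real part. Stability is the Lee--Yang property of Ref.~\cite{leeyang}, and coefficient inequalities of this type are known for stable polynomials~\cite{stable}. We give the derivation in the form needed here.

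For a square quaternion matrix $M$, let $P(z,w)=\sum_{|I|=|I'|}\det M_{II'}\,z^Iw^{I'}$ be the generating polynomial of its minors. It is a Gaussian Grassmann average, hence a Pfaffian, and it satisfies $P^2=\det(1+wM^\dagger zM)$~\cite{kramers}. Here $z$ and $w$ are read as diagonal matrices. Equivalently,
\[
 P^2=\det z\,\det w\,\det\mathcal H,\qquad
 \mathcal H=\begin{pmatrix}z^{-1}&M\\ M^\dagger&-w^{-1}\end{pmatrix}.
\]
When all variables take a common real value, $\mathcal H$ has the form (\ref{susy}), with the propagator as supercharge. The invertibility guaranteed by that form survives for unequal complex masses. Indeed, with $\hat\Lambda=\operatorname{diag}(1,-1)$,
\[
 \hat\Lambda\mathcal H+\mathcal H^\dagger\hat\Lambda
 =2\operatorname{diag}(\operatorname{Re}z^{-1},\operatorname{Re}w^{-1})>0 .
\]
Thus $P$ is stable.

To include the interaction, restrict the vertex times to a grid of spacing $\epsilon$. Take for $M$ the propagator matrix with rows $f$, $p$ and all $p_e$, and with columns $v$, $q$ and all $q_e$. Lieb and Sokal~\cite[Prop.~2.2]{liebsokal} proved that if $R$ and $P$ are stable, then $R(\partial)P$ is stable or identically zero. Apply this with the stable polynomials $1+\epsilon J_{xy}\zeta\zeta'$, that is, act on $P$ with
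\[
 \prod_e\big(1+\epsilon J_{xy}\,\partial_{z_e}\partial_{w_e}\big),
\]
and then let all $z_e,w_e\to0$. By Hurwitz's theorem the result is stable, since its constant term is at least $1$.

The coefficients so obtained are Riemann sums for the Dyson series. The integrands are uniformly bounded, and are continuous except where two times coincide. We may therefore let $\epsilon\to0$ and use Hurwitz's theorem again. It follows that
\[
 1+\sum_{i,j=1}^2\Gamma_{ij}z_iw_j+\Gamma_4\,z_1z_2w_1w_2
\]
is stable, where $i$ runs over $f,p$ and $j$ over $v,q$. Pass to the boundary values $w_1=it$, $w_2=i$ with $t>0$, and put $z_j=-iu_j$ and $k_j=t\Gamma_{j1}+\Gamma_{j2}$. Then $1+k_1u_1+k_2u_2+t\Gamma_4u_1u_2$ has no zero with both $u_j$ in the upper half plane. If $t\Gamma_4>k_1k_2$, the M\"obius map $u_2=-(1+k_1u_1)/(k_2+t\Gamma_4u_1)$ would preserve that half plane and produce such a zero. Hence $\Gamma_4\le k_1k_2/t$, and the infimum over $t$ gives (\ref{four}).

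The quantities to be controlled are the pair susceptibility and its fixed-time analogue,
\[
 \chi=\sup_v\int dp\,\Gamma(p,v),\qquad
 S=\sup_{v,\tau}\sum_y\Gamma((y,\tau),v) .
\]
Put $X=J\chi$ and $r=\min(VS,J)$. For $q=(x,\tau)$ and any point $v$, let $W_v(q)=\sum_yJ_{xy}\Gamma((y,\tau),v)$. Then (\ref{class}) gives
\begin{equation}\label{W}
 W_v(q)\le r,\qquad \int dq\,W_v(q)=\int de\,\Gamma(p_e,v)\le X .
\end{equation}

A bound on $S$ controls every pairing channel, because
\begin{equation}\label{lamS}
 \lambda\le S .
\end{equation}
To see this, take a list with $D\ne0$. Let $\Psi$ be the complex $2n\times2n$ propagator matrix between points at time $0$, after taking the Schur complement of the vertex block. The list contributes $\frac12D\tr(\Phi^\dagger\Psi\Phi\Psi^T)$ to $\langle b_\Phi^\dagger b_\Phi\rangle$. The modulus of this contribution is at most
\[
 \tfrac14D\,\big(\|\Psi\Phi\|_{HS}^2+\|\Psi^\dagger\Phi\|_{HS}^2\big).
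\]
For a complex unit vector $u$ with Kramers pair $\phi$, we have
\[
 D|\Psi u|^2=\sum_yD((y,0);(\phi,0)),\qquad
 D|\Psi^\dagger u|^2=\sum_yD((\phi,0);(y,0)).
\]
The right sides are polynomials in the propagator entries. The resulting bound therefore extends to $D=0$, by adding a small real multiple of the identity to the vertex block. Under $\M$ the two sums become $\sum_y\langle b_\phi^\dagger b_y\rangle$ and its conjugate, which are at most $S$. Summing over the columns of $\Phi$ proves (\ref{lamS}).

We next derive a mean-square estimate for $\psi$, which will be used three times. Let $\A$ be a linear map, and write $(\cdot|\cdot)$ for the scalar product in its range. Assume that the functionals $f_q(\psi)=(\A G_q|\A\psi)$ are probes, and that $\int dq\,|f_q(\psi)|^2\le\alpha^2\|\A\psi\|^2$ for all $\psi$. Then $\N=\M[\|\A\psi\|^2]$ satisfies
\begin{equation}\label{master}
 \N\le\sqrt{\Gamma(f_v,v)}+\int dq\,W_v(q)\sqrt{\Gamma(f_q,q)}+\alpha\sqrt{rX\N}.
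\end{equation}
Indeed, (\ref{square}) gives $\|\A\psi\|^2\le\sum_i|a_i|\,|f_{q_i}(\psi)|$. The Schwarz inequality and $\M[|a_0|^2]=1$ bound the average of the term $i=0$ by $\sqrt{\Gamma(f_v,v)}$. By (\ref{insert}) and the Schwarz inequality, the other terms contribute at most
\[
 \int de\,\sqrt{\Gamma(p_e,v)\,\Gamma_4(f_{q_e},p_e;v,q_e)} .
\]
Now insert (\ref{four}). Its second product gives the middle term of (\ref{master}). Its first product gives at most
\[
 \Big(\int de\,\Gamma(p_e,v)\Big)^{1/2}
 \Big(\int de\,\Gamma(p_e,q_e)\,\Gamma(f_{q_e},v)\Big)^{1/2}
 \le\sqrt X\,\Big(r\int dq\,\Gamma(f_q,v)\Big)^{1/2},
\]
and $\int dq\,\Gamma(f_q,v)\le\alpha^2\N$. This establishes (\ref{master}).

As a first application take $\A\psi=\psi(\tau)$. By (\ref{free}), $\|f_q\|\le1$ and we may take $\alpha^2=\beta/4$. Using (\ref{apriori}) and (\ref{W}), and taking the supremum over $v$ and $\tau$, we obtain
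\begin{equation}\label{S1}
 S\le1+X+\tfrac12\sqrt{\beta rXS}.
\end{equation}
Since $r\le VS$ and $S$ is finite,
\begin{equation}\label{S2}
 \beta VX\le1\quad\Longrightarrow\quad S\le2(1+X).
\end{equation}

We can now prove (I). The band structure is eliminated by the inequality $\|(h-i\omega)^{-1}\|\le|\omega|^{-1}$. Write $q_i=(\phi_i,\tau_i)$, and apply Parseval's identity to one complex member of the Kramers pair $\psi$. Since $T\sum_\omega\omega^{-2}e^{i\omega t}=\frac\beta4(1-2|t|/\beta)$ for $|t|\le\beta$, we get
\begin{equation}\label{parseval}
 \int_0^\beta|\psi|^2d\tau\le T\sum_\omega\frac1{\omega^2}\Big|\sum_ie^{i\omega\tau_i}\phi_ia_i\Big|^2
 \le\frac\beta4\sum_{i,j}\kappa(\tau_i-\tau_j)\,|\phi_i^\dagger\phi_j|\,|a_i|\,|a_j| .
\end{equation}
Here $\kappa(t)=\big|1-2|t|/\beta\big|$. Over a period, $\int\kappa=\beta/2$ and $\int\kappa^2=\beta/3$. We apply $\M$ to the last sum and distinguish three kinds of terms.

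The diagonal terms give at most $1+X$, by (\ref{insert}) and (\ref{W}). The terms with exactly one index equal to $0$ give, by the Schwarz inequality, at most
\[
 2\sqrt X\Big(\int de\,\kappa(\tau-\tau_0)^2\,|(\phi_0)_x|^2\,\Gamma(p_e,q_e)\Big)^{1/2}
 \le2\sqrt{\beta rX/3}.
\]
The remaining terms involve two distinct vertices $e=(x,y,\tau)$ and $e'=(x',y',\tau')$, and vanish unless $x=x'$. Using $2|a_i||a_j|\le|a_i|^2+|a_j|^2$, and (\ref{insert}) twice, we bound them by
\[
 \int de\,de'\,\delta_{xx'}\,\kappa(\tau-\tau')\,\Gamma_4(p_e,p_{e'};v,q_{e'}).
\]
By (\ref{four}), this $\Gamma_4$ is at most $2\Gamma(p_e,v)\Gamma(p_{e'},q_{e'})+2\Gamma(p_e,q_{e'})\Gamma(p_{e'},v)$. In each product, summing the factor that does not contain $v$ over its orbital $y'$ or $y$ gives at most $r$. The corresponding time integral gives $\beta/2$, and the factor containing $v$ gives at most $X$. These terms therefore total at most $2\beta rX$. Altogether,
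\begin{equation}\label{X1}
 X\le\frac K4\Big[1+X+2\sqrt{\beta rX/3}+2\beta rX\Big].
\end{equation}
With $r=0$ this would be exactly the mean-field bound.

The corrections are handled by a continuity argument of the kind used with the lace expansion~\cite{slade}. Replace $J_{xy}$ by $sJ_{xy}$ with $0\le s\le1$, keeping $J$ and $V$ fixed. All the inequalities above remain valid. For finite $n$, $X$ is continuous in $s$, and $X\le K/4$ at $s=0$.

Put $\eta=\beta\sqrt{JV}$, so that $\beta V=\eta^2/K\le\eta$. The hypothesis of (I) reads $K/4+3\eta\le1$. In particular $1+X<1/\eta$ at $s=0$. Suppose that $1+X=1/\eta$ for some $s$. Then (\ref{S2}) applies, and gives $\beta r\le2\eta/K$. Multiplying (\ref{X1}) by $\eta$ and using $\eta X=1-\eta$, we find
\[
 1-\eta\le\frac K4+\eta\sqrt{K/6}+\eta<\frac K4+2\eta ,
\]
contrary to the hypothesis. So $1+X<1/\eta$ at $s=1$. By (\ref{lamS}) and (\ref{S2}), $\lambda\le2/\eta$, which is (I).

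For (II) the band structure must be retained. Take for $\A$ the identity map on $L^2$. Then $f_q(\psi)=(G_q|\psi)$, and (\ref{free}) gives $\alpha=\beta/\pi$ and $\|f_q\|\le\beta/2$. For $q=(x,\tau)$ we have, more precisely, $\|f_q\|\le\sqrt{\beta\ell_x}$. For such $q$, let $u_x=\sqrt{\Gamma(f_q,q)}$, which does not depend on $\tau$. Then (\ref{master}) becomes
\begin{equation}\label{X2}
 \chi\le\frac\beta2+\chi\Big[\max_y\sum_xJ_{xy}u_x+\frac\beta\pi\sqrt{Jr}\Big].
\end{equation}
The crude estimates $u_x\le\beta/2$ and $r\le J$, together with (\ref{S1}), already bound $\lambda$ for $T>(\frac12+\frac1\pi)J$. This improves the upper limit in (\ref{main}) to $0.82\,\nu V$ when $\nu$ is small.

To reach the BCS value we must compare $u_x$ with $\ell_x$. Apply (\ref{master}) a third time, with $v=(x,\tau)$ and $\A\psi=f_v(\psi)=(G_v|\psi)$, so that $\N=u_x^2$. The associated probes are $\bar C_qf_v$, where $C_q=(G_v|G_q)$. We have $C_v=\ell_x$, and we may take $\alpha^2=\int dq\,|C_q|^2\le\beta^2\ell_x/\pi^2$. By (\ref{W}), $\int dq\,W_v|C_q|\le\alpha\sqrt{rX}$. By (\ref{apriori}), both $u_x$ and $\sqrt{\Gamma(f_v,q)}$ are at most $\sqrt{\beta\ell_x}$. Hence
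\[
 u_x^2\le\ell_xu_x+\frac{2\beta}\pi\,\ell_x\sqrt{\beta rX},
 \qquad\text{and so}\qquad
 u_x\le\ell_x+\frac{2\beta}\pi\sqrt{\beta rX}.
\]
Substituting in (\ref{X2}) and dividing by $\chi$ gives
\begin{equation}\label{X3}
 1\le\frac K{2X}+\theta+\frac1\pi\Big(2K\sqrt{\beta rX}+\sqrt{K\beta r}\Big).
\end{equation}

The second hypothesis of (II) reads $2\eta(1+K)^{3/2}\le\delta^2$, and the first implies $\delta\le1$. Scale the couplings by $s$ as before, which can only decrease $\theta$. Initially $X<K/\delta$. Suppose that $X=K/\delta$ for some $s$. Then $\beta VX=\eta^2/\delta\le1$, so (\ref{S2}) gives $S\le2(1+K)/\delta$ and $\beta rX\le2\eta^2(1+K)/\delta^2$. Since $K\le X$, the right side of (\ref{X3}) is at most
\[
 \frac\delta2+1-\delta+\frac{2\sqrt2\,\eta(1+K)^{3/2}}{\pi\delta}
 \le1-\frac\delta2+\frac{\sqrt2}\pi\,\delta<1 .
\]
This is a contradiction. Thus $X<K/\delta$ at $s=1$, and (II) follows from (\ref{lamS}) and (\ref{S2}).

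Two examples, treated by standard methods, show that the leading terms cannot be lowered.

a) The first is the reduced model $J_{xy}=J/n$, with arbitrary $h$. It obeys (\ref{class}) once $n\ge\nu$.

b) The second has $h=0$, and $\nu$ orbitals in each of the $N$ cells of a periodic cubic lattice of even side. Here $J_{xy}=V/6$ for orbitals in adjacent cells, and $J_{xy}=0$ otherwise.

In both cases $\theta=(J/n)\sum_kL(\xi_k)$, where the $\xi_k$ are the energies of the $n$ Kramers pairs of $h$. Let $B=\sum_xb_x$, which has the same form in every basis of Kramers pairs. Use the Gibbs state of $H_0-\Delta(B+B^\dagger)$, with $\Delta$ real, as a trial state, and call its partition function $Z_\Delta$. In this state $\langle-H_{int}\rangle\ge J|\langle B\rangle|^2/n$. This follows from the Schwarz inequality in case a), and from the product form of the state in case b). The variational principle then gives $\ln Z\ge\ln Z_\Delta-\beta n\Delta^2/J$. Moreover,
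\[
 \ln\frac{Z_\Delta}{Z_0}=\sum_{k,\omega}\ln\Big(1+\frac{\Delta^2}{\omega^2+\xi_k^2}\Big)
 \ge\frac{\beta n\Delta^2\theta}J-\frac{n\beta^4\Delta^4}{96},
\]
where we used $\ln(1+u)\ge u-u^2/2$ and $\sum_\omega\omega^{-4}=\beta^4/48$. By convexity, $\ln(Z/Z_0)\le\beta\langle-H_{int}\rangle$ in the exact state. If $\theta\ge1+\delta$, the choice $\beta^2\Delta^2=48\delta/K$ yields
\begin{equation}\label{energy}
 \beta\langle-H_{int}\rangle\ge24\,\delta^2n/K^2 .
\end{equation}
In case a), $\lambda\ge\langle B^\dagger B\rangle/n=\langle-H_{int}\rangle/J$, which proves the first part of (III).

In case b), write $\sum_ab^\dagger_{(R,a)}=I^1_R+iI^2_R$. These are pseudospins of norm at most $\nu/2$, and
\[
 H=-\frac V3\sum_{\langle RR'\rangle}\big(I^1_RI^1_{R'}+I^2_RI^2_{R'}\big).
\]
Take $K=4(1+\delta)$ with $0<\delta\le1$. By symmetry and (\ref{energy}),
\[
 \langle(I^1_R)^2\rangle\ge\langle I^1_RI^1_{R'}\rangle\ge12\,\delta^2\nu^2/K^3 .
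\]
Let $I_k=N^{-1/2}\sum_Re^{ik\cdot R}I^1_R$ and $E_k=\sum_j(1-\cos k_j)$. The matrices $I^1_R$ and $I^2_R$ can be made real simultaneously. The Gaussian domination theorem of Dyson, Lieb and Simon~\cite[Sec.~4]{dls} therefore bounds the Duhamel two-point function of $I_k$, for $k\ne0$, by $3/(2\beta VE_k)$. The elementary inequality $\frac u2\coth\frac u2\le1+u^2/12$, inserted in the spectral representation, then gives
\[
 \langle I_k^\dagger I_k\rangle\le\frac3{2\beta VE_k}
 +\frac\beta{12}\big\langle[I_k^\dagger,[H,I_k]]\big\rangle
 \le C\nu\Big(\frac1{E_k}+1\Big).
\]
Here and below $C$ denotes absolute constants. We used that the double commutator is quadratic in the pseudospins, hence at most $CV\nu^2$, and that $\beta V=K/\nu$.

In three dimensions $N^{-1}\sum_{k\ne0}E_k^{-1}$ is bounded. The sum rule $\sum_k\langle I_k^\dagger I_k\rangle=N\langle(I^1_R)^2\rangle$ thus leaves
\[
 \langle I_0^2\rangle/N\ge12\,\delta^2\nu^2/K^3-C\nu .
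\]
For large $\nu$, this is positive at $\delta=C'/\sqrt\nu$ with a suitable constant $C'$. Since $\langle B^\dagger B\rangle\ge2N\langle I_0^2\rangle-n/2$, the pairs condense at that temperature. Hence $T_c\ge\nu V/4-C\sqrt\nu\,V$. Together with (I), this completes the proof of (III).

Example a) also shows how the formula of Ref.~\cite{moreno} has to be read. Apply (II) to it with $J/n$ in place of $V$. Combined with (III), this recovers the known fact~\cite{reduced} that its exact critical temperature solves $\theta=1$. For $\nu$ identical bands with a constant density of states in a Debye shell, and $g=VN(0)$, the equation is
\[
 1=\nu g\int_0^{\omega_D}\tanh\Big(\frac{\xi}{2T_\nu}\Big)\frac{d\xi}\xi .
\]
The function $T\tanh(\xi/2T)$ is strictly increasing in $T$, so $T_\nu>\nu T_1$ for every $g>0$ and $\nu>1$. The formula $T_c^{max}=\nu T_c^{BCS}$ is therefore not an upper limit if $T_c^{BCS}$ is the one-component temperature of the same band. By (\ref{main}), it is asymptotically correct if $T_c^{BCS}$ is the one-component maximum $V/4$.

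In conclusion, the highest critical temperature of the class (\ref{model})--(\ref{class}) is $\nu V/4$ up to a relative error $O(\nu^{-1/2})$, with all fluctuations included. Above the bound, no choice of hopping, disorder or spin-orbit coupling produces a pair condensate of any symmetry. Additional components raise the limit only through the total coupling $J=\nu V$ available to a pair. The proof uses time-reversal symmetry and instantaneous attractive pair transfer, and it does not cover repulsive or retarded interactions. We have not shown that the remainder in (\ref{main}) is optimal. Whether $T_c^{max}=\nu V/4$ holds exactly for each $\nu$ is not decided here.

\end{document}
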